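\documentclass[final]{elsarticle}
\usepackage[top=2.5cm, bottom=2.5cm, left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}%
 \let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\HH}{\mathbf{H}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\blam}{\bm{\lambda}}

\begin{document}

\begin{frontmatter}

\title{\textbf{A Short Proof of the General Lieb Concavity Theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Huang's theorem that
$(A,B)\mapsto\phi\big((B^{\frac{qs}{2}}K^*A^{ps}KB^{\frac{qs}{2}})^{\frac1s}\big)$
is jointly concave whenever $\phi$ is unitarily invariant, monotone and concave,
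$s\in(0,1]$, $p,q\ge0$ and $p+q\le1$. In the homogeneous case, one resolvent identity produces a linear map whose eigenvalues dominate those of the matrix inside $\phi$, with equality at a prescribed point. The theorem follows from this. No trace concavity theorem is assumed, not even Lieb's.
\end{abstract}

\begin{keyword}
Lieb's concavity theorem, symmetric forms, resolvents, eigenvalue inequalities.
\MSC[2010] 47A63, 15A42
\end{keyword}

\end{frontmatter}

\section{Introduction}

In 1973 Lieb \cite{Lieb} proved that, for a fixed matrix $K$ and exponents $p,q\ge0$ with $p+q\le1$, the map
\[
(A,B)\ \longmapsto\ \trace[K^*A^pKB^q]
\]
is jointly concave on pairs of positive semidefinite matrices. This result underlies the strong subadditivity of quantum entropy \cite{LiebRuskai}. Later proofs use Herglotz functions (Epstein \cite{Epstein}), tensor products (Ando \cite{Ando}) or operator perspectives (Effros \cite{Effros}, Nikoufar et al.\ \cite{NEE}).

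Our subject is the more general map
\begin{equation}\label{eqt:general}
(A,B)\ \longmapsto\ \phi\big((B^{\frac{qs}{2}}K^*A^{ps}KB^{\frac{qs}{2}})^{\frac1s}\big),\qquad s\in(0,1].
\end{equation}
For $\phi=\trace$, its concavity is due to Hiai \cite{Hiai1,Hiai2}, and Zhang \cite{Zhang} derived it from Lieb's theorem by a variational method. Hiai \cite[Section 5]{Hiai1} also treated the smallest eigenvalue and raised the question for symmetric anti-norms. After settling special classes of $\phi$ by complex interpolation \cite{Huang1,Huang2}, Huang \cite{Huang3} proved that \eqref{eqt:general} is concave for every unitarily invariant, monotone and concave $\phi$. He wrote the sum of the $k$ smallest eigenvalues as an infimum of traces over idempotent matrices, applied the trace case, and reached general $\phi$ by majorization. Recently Zhou \cite{Zhou} obtained a stronger inequality between unitary orbits, by combining Hiai's trace theorem with Schubert varieties and Horn's inequalities.

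The arguments of \cite{Huang3} and \cite{Zhou} both take the trace case as input. The shortest complete route that we know from the literature thus passes from the operator concavity of powers to Lieb's theorem, then to the trace case of \eqref{eqt:general} in one and in two variables, then to partial sums of eigenvalues, and finally to $\phi$.

In this paper we go directly from the integral formula for powers to general $\phi$. The model is a familiar scalar argument: a positive function that is homogeneous of degree one is concave if its superlevel set is convex, because a supporting hyperplane of that set gives a linear majorant. The matrix function
\begin{equation}\label{eqt:F}
F(A,B)=\big(B^{\frac b2}K^*A^aKB^{\frac b2}\big)^{\frac1{a+b}}
\end{equation}
is homogeneous of degree one, and $F(A,B)\succeq I$ means $K^*A^aK-B^{-b}\succeq0$. A point $Z$ now has $n$ natural rescalings $Z/\mu_j$, one for each eigenvalue $\mu_j$ of $F(Z)$. We write down a single tangent inequality for $K^*A^aK-B^{-b}$ at all these points together, and read off a linear map that bounds every eigenvalue of $F$. Beyond elementary linear algebra and calculus, we use only Euler's beta integral, the Courant--Fischer formula and, to pass from vectors to matrices, Birkhoff's theorem.

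Several ingredients have precedents. With one point in place of $n$, Lemma \ref{lem:tangent} is the classical resolvent argument for operator concavity; see \cite[Chapter V]{Bhatia}. Supporting linear pencils were constructed for matrix convex sets by Effros and Winkler \cite{EffrosWinkler}, and for operator concave functions by P\'alfia \cite{Palfia}. Locating eigenvalues by inertia is standard for nonlinear eigenvalue problems \cite{KosticVoss}, and the passage from eigenvalue bounds to unitary orbits is surveyed in \cite{BourinLee}. Our contribution is the linear majorant of Theorem \ref{thm:majorant}, which is new to our knowledge, and the resulting proof.

\subsection*{Outline}
Section \ref{sec:results} fixes notation and states the results. The linear majorant is constructed in Section \ref{sec:majorant}, and Huang's two concavity theorems are deduced from it in Section \ref{sec:proofs}.

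\section{Notations and Main Results}\label{sec:results}

\subsection{General conventions}
The symbols $\HH^n$, $\HH^n_+$ and $\HH^n_{++}$ stand for the Hermitian, positive semidefinite and positive definite $n\times n$ matrices, and $\succeq$ is the L\"owner order. We put $\mathbb{R}_+=[0,\infty)$ and $A^0=I$. Inequalities between vectors are entrywise, and linear maps are real-linear. The eigenvalues of $M\in\HH^n$ are always listed in decreasing order, and $\blam(M)=(\lambda_1(M),\dots,\lambda_n(M))$.

We quote two textbook facts \cite[Chapters II and III]{Bhatia}.
\begin{itemize}
\item (Courant--Fischer) For $M\in\HH^n$, we have $\lambda_k(M)\ge t$ if and only if the quadratic form of $M-tI$ is nonnegative on some subspace of dimension $k$.
\item (Birkhoff) The doubly stochastic matrices form the convex hull of the permutation matrices.
\end{itemize}

\subsection{Symmetric forms}
Following \cite{Huang3}, we call $\phi:\mathbb{R}^n_+\to\mathbb{R}$ a \textbf{symmetric form} if permuting its arguments does not change its value. It is \textbf{monotone} if it is nondecreasing in each argument. No continuity at the boundary of $\mathbb{R}^n_+$ is assumed. For $M\in\HH^n_+$ we set $\phi(M)=\phi(\blam(M))$. Every unitarily invariant, monotone and concave function on $\HH^n_+$ comes from a monotone, concave symmetric form, namely its restriction to diagonal matrices. The converse is well known (see Davis \cite{Davis}), and we recall the proof.

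\begin{proposition}\label{prop:forms}
Let $\phi$ be a monotone, concave symmetric form, $\tau\in[0,1]$ and $C,M,N\in\HH^n_+$. If $C\succeq\tau M+(1-\tau)N$, then $\phi(C)\ge\tau\phi(M)+(1-\tau)\phi(N)$.
\end{proposition}

\begin{proof}
Work in an orthonormal eigenbasis of $C$, and let $\bm d(\cdot)$ be the vector of diagonal entries. Monotonicity and concavity give $\phi(C)=\phi(\bm d(C))\ge\tau\phi(\bm d(M))+(1-\tau)\phi(\bm d(N))$. If $M=U\mathrm{diag}(\blam(M))U^*$ with $U$ unitary, then $\bm d(M)$ is the image of $\blam(M)$ under the doubly stochastic matrix $(|U_{ij}|^2)$. It is therefore a convex combination of permutations of $\blam(M)$, so $\phi(\bm d(M))\ge\phi(M)$. The same holds for $N$.
\end{proof}

\subsection{Main Results}
We prove the following two statements, which are Theorems 2.5 and 2.6 of \cite{Huang3}. In both, $\phi$ is an arbitrary monotone, concave symmetric form on $\mathbb{R}^n_+$.

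\begin{thm}[Huang]\label{thm:main}
If $K\in\mathbb{C}^{m\times n}$, $s\in(0,1]$, $p,q\in[0,1]$ and $p+q\le1$, then the map \eqref{eqt:general} is jointly concave on $\HH^m_+\times\HH^n_+$.
\end{thm}

\begin{thm}[Huang]\label{thm:exp}
If $H\in\HH^n$, $p_1,\dots,p_m\ge0$ and $\sum_{j=1}^mp_j\le1$, then
\[
(A_1,\dots,A_m)\ \longmapsto\ \phi\Big(\exp\Big(H+\sum_{j=1}^mp_j\log A_j\Big)\Big)
\]
is jointly concave on $(\HH^n_{++})^m$.
\end{thm}

Both follow from a statement in which $\phi$ does not appear.

\begin{thm}[Linear majorant]\label{thm:majorant}
Let $a,b\in(0,1)$, let $K\in\mathbb{C}^{m\times n}$ be injective, and define $F$ on $\Omega=\HH^m_{++}\times\HH^n_{++}$ by \eqref{eqt:F}. For every $Z\in\Omega$ there is a linear map $\Lambda:\HH^m\times\HH^n\to\HH^n$ such that
\[
\blam(F(X))\le\blam(\Lambda(X))\quad\text{for all }X\in\Omega,\qquad\text{with equality at }X=Z.
\]
\end{thm}

\section{Linear majorants}\label{sec:majorant}

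For $0<|r|<1$, put $f_r(x)=\mathrm{sgn}(r)\,x^r$ and $d\nu_r(u)=\pi^{-1}\sin(\pi|r|)\,u^r\,du$. For $x>0$ and $a,b\in(0,1)$, the beta integral gives
\[
x^{-b}=\int_0^\infty\frac{d\nu_{-b}(u)}{x+u},\qquad
x^a=x\cdot x^{a-1}=\int_0^\infty\Big(\frac1u-\frac1{x+u}\Big)d\nu_a(u).
\]
Hence, for either sign of $r$,
\begin{equation}\label{eqt:integral}
f_r(A)-f_r(A')=\int_0^\infty\big((A'+uI)^{-1}-(A+uI)^{-1}\big)\,d\nu_r(u),\qquad A,A'\in\HH^d_{++}.
\end{equation}
This yields a tangent inequality at $n$ points simultaneously.

\begin{lemma}\label{lem:tangent}
Let $0<|r|<1$, $A_1,\dots,A_n\in\HH^d_{++}$ and $w_1,\dots,w_n\in\mathbb{C}^d$. There is a linear map $L:\HH^d\to\HH^n$ such that, for every $A\in\HH^d_{++}$,
\begin{equation}\label{eqt:tangent}
\Big[\,L(A-A_j)_{ij}-w_i^*\big(f_r(A)-f_r(A_j)\big)w_j\,\Big]_{i,j=1}^n\ \in\ \HH^n_+.
\end{equation}
\end{lemma}

\begin{proof}
Write $R=(A+uI)^{-1}$ and $R_j=(A_j+uI)^{-1}$, and define
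\[
L(M)_{ij}=\int_0^\infty w_i^*R_iMR_jw_j\,d\nu_r(u),\qquad M\in\HH^d.
\]
The integrand is bounded and is $O(u^{-2})$ at infinity, so the integral converges. The map $L$ does not depend on $A$, and $L(M)$ is Hermitian. Since $(A-A_j)R_j=R^{-1}(R_j-R)$, we have
\[
R_i(A-A_j)R_j-(R_j-R)=(R_i-R)R^{-1}(R_j-R).
\]
Multiply by $w_i^*$ on the left and $w_j$ on the right, and integrate using \eqref{eqt:integral}. The $(i,j)$ entry in \eqref{eqt:tangent} equals $\int_0^\infty z_i^*z_j\,d\nu_r$, where $z_j=R^{-\frac12}(R_j-R)w_j$. So the matrix is a Gram matrix.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:majorant}}]
As $K$ is injective, $F$ is positive definite on $\Omega$. For $X=(A,B)\in\Omega$ let
\[
G(X)=K^*A^aK-B^{-b}=K^*f_a(A)K+f_{-b}(B).
\]
Then, for every $t>0$,
\begin{equation}\label{eqt:scaling}
G(X/t)=t^{-a}B^{-\frac b2}\big(F(X)^{a+b}-t^{a+b}I\big)B^{-\frac b2}.
\end{equation}
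Write $Z=(A_0,B_0)$, and let $e_1,\dots,e_n$ be orthonormal eigenvectors of $F(Z)$ with eigenvalues $\mu_1\ge\dots\ge\mu_n>0$. Put $D=\mathrm{diag}(\mu_1,\dots,\mu_n)$ and $v_j=B_0^{b/2}e_j$. The matrix $V=[v_1,\dots,v_n]$ is invertible, and \eqref{eqt:scaling} gives $G(Z/\mu_j)v_j=0$.

Apply Lemma \ref{lem:tangent} twice, with $(r,A_j,w_j)$ equal to $(a,A_0/\mu_j,Kv_j)$ and to $(-b,B_0/\mu_j,v_j)$. Call the resulting maps $L_1,L_2$, and set $L(X)=L_1(A)+L_2(B)$. The sum of the two matrices \eqref{eqt:tangent} has entries
\[
L(X)_{ij}-L(Z)_{ij}/\mu_j-v_i^*G(X)v_j+v_i^*G(Z/\mu_j)v_j,
\]
and the last term vanishes. With $Q=L(Z)D^{-1}$ we obtain
\begin{equation}\label{eqt:pencil}
L(X)-Q-V^*G(X)V\in\HH^n_+\qquad\text{for all }X\in\Omega.
\end{equation}

In particular $Q$ is Hermitian, because $L(X)$ and $G(X)$ are. For $0<t<\mu_n$, equations \eqref{eqt:pencil} and \eqref{eqt:scaling} give
\[
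Q(D/t-I)=L(Z/t)-Q\succeq V^*G(Z/t)V\succ0.
\]
Since $D/t-I\succ0$, the matrix $Q$ is a product of two positive definite matrices. Its eigenvalues are therefore positive, and $Q\succ0$. Define
\[
\Lambda(X)=Q^{-\frac12}L(X)Q^{-\frac12}.
\]
Then $\Lambda(Z)=Q^{\frac12}DQ^{-\frac12}$ is similar to $D$, so $\blam(\Lambda(Z))=\blam(F(Z))$.

Finally, fix $X=(A,B)\in\Omega$ and $1\le k\le n$, and let $t=\lambda_k(F(X))$. By \eqref{eqt:pencil} at $X/t$ and \eqref{eqt:scaling},
\[
\Lambda(X)-tI\succeq S^*\big(F(X)^{a+b}-t^{a+b}I\big)S,\qquad
S=t^{\frac{1-a}2}B^{-\frac b2}VQ^{-\frac12}.
\]
The middle factor has at least $k$ nonnegative eigenvalues and $S$ is invertible, so the quadratic form on the right is nonnegative on a subspace of dimension $k$. By Courant--Fischer, $\lambda_k(\Lambda(X))\ge t$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:main}}]
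First take $a,b,K$ as in Theorem \ref{thm:majorant}. Let $X,Y\in\Omega$ and $\tau\in[0,1]$, and let $\Lambda$ be the linear majorant at $Z=\tau X+(1-\tau)Y$. After conjugating $\Lambda$ by a unitary we may assume $\Lambda(Z)=F(Z)$. By matching ordered eigenbases, we find unitaries $U_1,U_2$ with $\Lambda(X)\succeq U_1F(X)U_1^*$ and $\Lambda(Y)\succeq U_2F(Y)U_2^*$. Since $\Lambda$ is linear,
\begin{equation}\label{eqt:orbit}
F(\tau X+(1-\tau)Y)\succeq\tau\,U_1F(X)U_1^*+(1-\tau)\,U_2F(Y)U_2^*.
\end{equation}

The unitary group is compact, so the existence of such $U_1,U_2$ persists when the three values of $F$ converge. Keeping $X,Y\in\Omega$ fixed and varying the exponents, we extend \eqref{eqt:orbit} to all $a,b\in[0,1]$ with $a+b>0$. Now fix such exponents, and let $K\in\mathbb{C}^{m\times n}$ and $X,Y\in\HH^m_+\times\HH^n_+$ be arbitrary. For $\varepsilon>0$ make the substitutions
\[
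K\ \to\ \begin{pmatrix}K\\ \varepsilon I_n\end{pmatrix},\qquad
(A,B)\ \to\ \big((A+\varepsilon I_m)\oplus I_n,\ B+\varepsilon I_n\big).
\]
They respect convex combinations, make $K$ injective and $A,B$ positive definite, and turn $K^*A^aK$ into $K^*(A+\varepsilon I_m)^aK+\varepsilon^2I_n$. Letting $\varepsilon\to0$ proves \eqref{eqt:orbit} for these $K,X,Y$ as well.

If $p=q=0$, the map \eqref{eqt:general} is constant. Otherwise take $a=ps$, $b=qs$ and
\[
\psi(x_1,\dots,x_n)=\phi(x_1^{p+q},\dots,x_n^{p+q}).
\]
Because $0<p+q\le1$, this is again a monotone, concave symmetric form, and the map \eqref{eqt:general} equals $\psi\circ F$. Proposition \ref{prop:forms} applied to \eqref{eqt:orbit} gives
\[
\psi\big(F(\tau X+(1-\tau)Y)\big)\ge\tau\,\psi(F(X))+(1-\tau)\,\psi(F(Y)).\qedhere
\]
\end{proof}

Inequality \eqref{eqt:orbit} itself is not new: up to the limits above, it is a case of Zhou's theorem \cite[Section IV]{Zhou}, obtained here without Horn's inequalities. The remaining theorem follows by the usual Lie--Trotter limit, as in \cite[Section 2]{Hiai2}.

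\begin{proof}[\rm\textbf{Proof of Theorem \ref{thm:exp}}]
Put $p_0=1-\sum_{j=1}^mp_j$ and $A_0=I_n$. Apply Theorem \ref{thm:main} with $p=1$, $q=0$, $A=A_0\oplus\dots\oplus A_m$, and with $K$ the block column whose blocks are $\sqrt{p_j}\,e^{sH/2}$, $0\le j\le m$. It shows that $\phi(M_s^{1/s})$ is concave in $(A_1,\dots,A_m)$ for each $s\in(0,1]$, where
\[
M_s=e^{\frac{sH}2}\Big(\sum_{j=0}^mp_jA_j^s\Big)e^{\frac{sH}2}
=I+s\Big(H+\sum_{j=1}^mp_j\log A_j\Big)+O(s^2).
\]
As $s\to0$, the matrix $M_s^{1/s}=\exp(s^{-1}\log M_s)$ tends to $\exp(H+\sum_{j=1}^mp_j\log A_j)\succ0$. Being concave, $\phi$ is continuous in the interior of $\mathbb{R}^n_+$. The map in the theorem is thus a pointwise limit of concave maps, and is concave.
\end{proof}

\end{document}
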